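\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathbf{Id}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Response matrices and boundary partition functions]
{Response matrices as boundary partition functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov and Talalaev attached a vertex model to an electrical network and
showed that, on the standard graph, its boundary partition function and the
response matrix determine each other. We give a short self-contained proof. A
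recursion fills the chambers of the medial graph with numbers, Kirchhoff's law
for them is a telescoping sum, and both recovery formulas are read off from the
resulting matrix identity. The proof applies to non-standard wiring diagrams
and to complex conductivities as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of electrical networks in a disk \cite{CIM}, \cite{CGV} is built
around the response matrix $M_R$, which sends boundary potentials to boundary
currents. Lam and Pylyavskyy \cite{LP} found that this theory deforms the
theory of factorizations of unipotent matrices \cite{BFZ}. Gorbounov and
Talalaev \cite{GT} made the analogy explicit by placing a $2\times2$ matrix at
each crossing of the medial graph. The boundary partition function $M_B$ of the
resulting vertex model is a product of elementary matrices, whereas $M_R$ is a
Schur complement. Their main theorem says that for the standard graph with $n$
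nodes the two matrices carry the same information, and it gives a formula in
each direction.

The proof in \cite[\S4.2]{GT} goes through the Grassmannian $Gr(n-1,2n)$. Two
matrices $W_1$ and $W_2$ are formed from $M_R$ and $M_B$, their kernels are
asserted to be equal, their ranks are compared, and the common row space is
then normalized in two different charts. The passage from the network to the
vertex model rests on extending the boundary potentials harmonically and
integrating the currents to a function on the faces. The statement about row
spaces is quoted in \cite{Tal}, and the point of the Grassmannian is related in
\cite{BGKT} to the embedding of Lam \cite{Lam}; see also \cite{CGS}. We know of
no other proof of the two formulas.

Our observation is that one inclusion of kernels is enough, and that it is the
one which goes from the vertex model to the network. The proof has two steps:
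\begin{itemize}
\item a recursion on the chambers gives $\Ker W_2\subset\Ker W_1$, so the rows
of $W_1$ are obtained from those of $W_2$ by some matrix $C$;
\item a unitriangular block of $W_1$ forces $C$ to be invertible, and both
formulas follow by multiplying out.
\end{itemize}
There is no boundary value problem to solve, no conjugate function whose
existence must be shown, and no rank to compute. The equality of the row spaces
and the local Yang--Baxter equation come out as consequences.

Two comments are in order. First, the chamber variables, the local relation
between them and the matrices $W_1,W_2$ are those of \cite{GT}. The relation is
the discrete Cauchy--Riemann equation \cite{Duf}. Solving it one crossing at a
time is the harmonic continuation of Curtis and Morrow \cite{CM}, developed for
medial graphs by Johnson \cite{Joh} and for layered networks by Jekel
\cite{Jek}. The theorem itself is a relative of the classical conversion
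between the admittance matrix and the chain matrix of a multiport. What we
contribute is the shorter deduction. Second, the formula for $M_B$ printed in
the arXiv version of \cite{GT}, which is the version we refer to, needs a small
correction. We prove the corrected formula and explain the change in
Remark~\ref{rem:misprint}.

Sections \ref{sec:net} and \ref{sec:vertex} contain the definitions of $M_R$
and $M_B$. The whole proof is in Section~\ref{sec:proof}, and it uses none of
the results cited above.

\section{Electrical networks on wiring diagrams}\label{sec:net}

\subsection{The graph of a word}
Fix $n\ge2$ and a word $k_1\dots k_m$ in the letters $1,\dots,n-1$ in which
every odd letter occurs. Its \emph{wiring diagram} consists of $n$ wires
running from left to right across a rectangle, at heights $1,\dots,n$ counted
from the bottom. The $t$-th crossing interchanges the wires at heights $k_t$
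and $k_t+1$. The wires cut the rectangle into \emph{chambers}, and the
\emph{level} of a chamber is the number of wires below it. A chamber is called
odd or even according to its level.

A crossing with the letter $k$ touches four chambers: $\ell$ and $r$ of level
$k$ on its left and right, $a$ of level $k+1$ above it, and $b$ of level $k-1$
below it. Going clockwise around the rectangle from the bottom we meet the
chambers $c_0,c_1,\dots,c_{2n}=c_0$, where $c_k$ is the leftmost and $c_{2n-k}$
the rightmost chamber of level $k$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-4,1)--(-2,3);
\draw (-4,3)--(-2,1);
\node at (-3.7,2) {$\ell$}; \node at (-2.3,2) {$r$};
\node at (-3,2.7) {$a$};    \node at (-3,1.3) {$b$};
\draw (0,1)--(1,1)--(2,2)--(3,3)--(5,3);
\draw (0,2)--(1,2)--(2,1)--(3,1)--(4,2)--(5,2);
\draw (0,3)--(2,3)--(3,2)--(4,1)--(5,1);
\node at (0.5,1.5) {$c_1$}; \node at (1,2.5) {$c_2$};
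\node at (2.5,3.3) {$c_3$}; \node at (4,2.5) {$c_4$};
\node at (4.5,1.5) {$c_5$}; \node at (2.5,0.6) {$c_0=c_6$};
\end{tikzpicture}
\caption{A crossing, and the diagram of the word $121$}
\end{figure}

\begin{definition}
The graph $\Gamma$ of the word has the odd chambers as its vertices. Each
crossing contributes an edge joining the two odd chambers that touch it, namely
$\ell,r$ for an odd letter and $a,b$ for an even letter. The \emph{nodes} are
$v_i=c_{2i-1}$, $1\le i\le n$, and the other vertices are \emph{interior}.
\end{definition}

The nodes are distinct because every odd letter occurs. The wiring diagram is
the medial graph of $\Gamma$.

\begin{example}
For $n=3$ the word $121$ gives the star and $212$ gives the triangle. The word
$12\dots(n-1)\,12\dots(n-2)\dots12\,1$ gives the \emph{standard graph} with $n$
nodes, in the form in which it is used in \cite[\S4.1]{GT}.
\end{example}

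\subsection{The response matrix}
Give each edge $e$ a conductivity $\gamma(e)\in\mathbb C^*$. The Kirchhoff
matrix acts on functions on the vertices by
\[
(Ku)(v)=\sum_{e=vv'}\gamma(e)\bigl(u(v)-u(v')\bigr).
\]
Listing the nodes first, write
$K=\left(\begin{smallmatrix}A&B\\B^T&D\end{smallmatrix}\right)$. We assume that
$D$ is invertible. For positive $\gamma$ this is automatic: every vertex is
connected to a node along its own level, so $D$ is positive definite.

\begin{definition}
The \emph{response matrix} is $M_R=A-BD^{-1}B^T$.
\end{definition}

If $U$ is the restriction of $u$ to the nodes, then eliminating the interior
values of $u$ gives
\begin{equation}\label{eq:schur}
Ku=\begin{pmatrix}I\\0\end{pmatrix}\quad\Longrightarrow\quad M_RU=I.
\end{equation}
Taking $u$ constant shows that the rows of $M_R$ have sum $0$. By symmetry so
do its columns.

\section{The vertex model of a network}\label{sec:vertex}

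To the $t$-th crossing, with edge $e_t$, attach the matrix
$\check\phi(\rho_t)$, where
\[
\check\phi(\rho)=\begin{pmatrix}1-\rho&-\rho\\ \rho&1+\rho\end{pmatrix},
\qquad
\rho_t=\begin{cases}-1/\gamma(e_t),&k_t\text{ odd},\\
\gamma(e_t),&k_t\text{ even}.\end{cases}
\]
Its rows and columns are indexed by the heights $k_t,k_t+1$. A path runs along
the wires from left to right and may change wires at a crossing. At each
crossing it picks up the entry whose column is the incoming height and whose
row is the outgoing height. Its weight is the product of these entries. The
\emph{source} $j$ is the left end at height $j$, and the \emph{sink} $i$ is the
right end at height $n+1-i$.

\begin{definition}
The \emph{boundary partition function} is the $n\times n$ matrix $M_B$ whose
$(i,j)$ entry is the total weight of the paths from the source $j$ to the
sink~$i$.
\end{definition}

Let $\check\phi_k(\rho)$ act as $\check\phi(\rho)$ on the coordinates $k,k+1$
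of $\mathbb C^n$ and fix the others, and let $\omega_0$ reverse the order of
the coordinates. By the rule for multiplying matrices,
\begin{equation}\label{eq:product}
M_B=\omega_0\,\check\phi_{k_m}(\rho_m)\cdots\check\phi_{k_1}(\rho_1).
\end{equation}
Every column of each factor has sum $1$, so the same is true of $M_B$.

\begin{remark}
For the standard graph \eqref{eq:product} is the product formula of
\cite[\S4.3]{GT}, with the parameters read as conductivities. The derivation
from Ohm's law in \cite[\S3.3]{GT} gives all $\rho_t$ the opposite sign. That
convention is the case $-\gamma$ of ours, and it only replaces $M_R$ by $-M_R$
below.
\end{remark}

\section{Recovering $M_R$ and $M_B$ from each other}\label{sec:proof}

Define the cyclic difference matrix $S_d$ and the partial sum matrix
$\tilde S_d$, both of size $d\times d$, and the shuffle matrix $T_{2n}$ by
\begin{gather*}
(S_df)_j=f_j-f_{j-1}\quad(f_0=f_d),\qquad (\tilde S_dz)_j=z_1+\dots+z_j,\\
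T_{2n}(J,U)=(U_1,J_1,\dots,U_n,J_n).
\end{gather*}
All vectors are understood as columns. As in \cite{GT}, put
\[
W_1=(S_n,\,M_R),\qquad W_2=(M_B,\,\Id_n)\,S_{2n}T_{2n}.
\]
The column sums of $S_d$ and $M_R$ are $0$, and those of $(M_B,\Id_n)$ are $1$.
Hence in both $W_1$ and $W_2$ the last row is minus the sum of the other rows.

\subsection{Filling the chambers}

\begin{lemma}\label{lem:key}
$\Ker W_2\subset\Ker W_1$.
\end{lemma}

\begin{proof}
Let $W_2(J,U)=0$. Put $f=T_{2n}(J,U)$, $f_0=f_{2n}$, and write
$S_{2n}f=(x,y)$ with $x,y\in\mathbb C^n$, so that $y=-M_Bx$. Define a function
$g$ on the chambers by setting $g(c_j)=f_j$ for $0\le j\le n$ and then applying
the rule
\begin{equation}\label{eq:rule}
g(r)=g(\ell)-\rho\,\bigl(g(a)-g(b)\bigr)
\end{equation}
at the crossings in order from left to right. Each remaining chamber is the $r$
of exactly one crossing, so it receives exactly one value.

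Consider the $n$ upward jumps of $g$ across the wires along a vertical line. At
the left side they form the vector $x$. By \eqref{eq:rule}, passing a crossing
changes two of them as follows:
\[
\begin{pmatrix}g(r)-g(b)\\g(a)-g(r)\end{pmatrix}
=\check\phi(\rho)\begin{pmatrix}g(\ell)-g(b)\\g(a)-g(\ell)\end{pmatrix}.
\]
By \eqref{eq:product} the jumps at the right side, listed from the top, form
the vector $M_Bx=-y$. So along $c_n,\dots,c_{2n}$ the function $g$ has the same
increments $y$ as $f$. Therefore $g(v_i)=U_i$ and $g(c_{2i})=J_i$ for all $i$.

Now walk clockwise along the wires bounding an odd chamber $v$, watching the
even chamber on the other side. At the corner corresponding to an edge $e=vv'$
this chamber changes, say from $p$ to $q$, and
\begin{equation}\label{eq:ohm}
\gamma(e)\bigl(g(v)-g(v')\bigr)=g(q)-g(p).
\end{equation}
Indeed, $(v,p,v',q)$ is a cyclic shift of $(\ell,a,r,b)$, and \eqref{eq:rule}
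reads $\gamma(e)(g(\ell)-g(r))=g(b)-g(a)$ for an odd letter and
$\gamma(e)(g(a)-g(b))=g(\ell)-g(r)$ for an even one.

The sum of \eqref{eq:ohm} over the corners of $v$ telescopes. For an interior
$v$ the walk is closed and the sum is $0$. For $v=v_i$ the walk starts beside
$c_{2i}$ and ends beside $c_{2i-2}$, so the sum is $-(S_nJ)_i$. By
\eqref{eq:schur}, applied to the restriction of $g$ to the odd chambers,
$M_RU=-S_nJ$. This says that $W_1(J,U)=0$.
\end{proof}

\subsection{The two formulas}
For a matrix $X$ let $X'$ be $X$ with its last row deleted (this is $\Id_0X$ in
\cite{GT}). Let $Q$ be the $2n\times(2n-1)$ matrix
\[
Q=T_{2n}^{-1}\begin{pmatrix}\tilde S_{2n-1}\\0\end{pmatrix}.
\]
Let $M_0$ be the left $(n-1)\times(n-1)$ block of $W_2'$, and let $M_1$ be the
right $(n-1)\times(n-1)$ block of $W_1'Q$. Note that $M_0$ is computed from
$M_B$ alone and $M_1$ from $M_R$ alone.

\begin{theorem}\label{thm:main}
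For every network as in Section~\ref{sec:net}, in particular for every
electrical network on a standard graph, $M_0$ and $M_1$ are invertible and
\begin{enumerate}
\item $(\tilde S_nM_R)'$ is the right $(n-1)\times n$ block of $M_0^{-1}W_2'$;
\item $M_B'$ is the left $(n-1)\times n$ block of $M_1^{-1}W_1'Q$.
\end{enumerate}
Consequently each of $M_R$ and $M_B$ determines the other.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key} the rows of $W_1$ are linear combinations of the rows of
$W_2$, hence of the rows of $W_2'$. So for some square matrix $C$
\begin{equation}\label{eq:main}
W_1'=C\,W_2'.
\end{equation}
The left $(n-1)\times(n-1)$ blocks of \eqref{eq:main} give
$\tilde S_{n-1}^{-1}=CM_0$. Thus $C$ and $M_0$ are invertible, and
\[
M_0^{-1}W_2'=\tilde S_{n-1}C\,W_2'=\tilde S_{n-1}W_1'=(\tilde S_nW_1)',
\]
which is (1). Since differences undo partial sums,
$(S_{2n}T_{2n}Q)'=\Id_{2n-1}$. The last column of $(M_B,\Id_n)'$ is zero, so
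$W_2'Q=(M_B',\Id_{n-1})$. Multiplying \eqref{eq:main} by $Q$ we get
\[
W_1'Q=(CM_B',\,C).
\]
Hence $M_1=C$, and (2) follows. Finally, $(\tilde S_nM_R)'=\tilde S_{n-1}M_R'$
determines $M_R'$, and the last rows of $M_R$ and $M_B$ are determined by their
column sums.
\end{proof}

\begin{example}
For the word $121$ with unit conductivities,
\[
M_R=\frac13\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix},\qquad
M_B=\begin{pmatrix}-1&0&2\\-2&-1&0\\4&2&-1\end{pmatrix}.
\]
Here
\[
W_2'=\begin{pmatrix}-2&1&1&-1&1&0\\-1&-1&2&-1&0&1\end{pmatrix},\qquad
W_1'Q=\frac13\begin{pmatrix}3&1&-2&-1&-1\\0&1&4&2&-1\end{pmatrix},
\]
and the two formulas read
\begin{gather*}
M_0^{-1}W_2'=\frac13\begin{pmatrix}3&0&-3&2&-1&-1\\0&3&-3&1&1&-2\end{pmatrix},\\
M_1^{-1}W_1'Q=\begin{pmatrix}-1&0&2&1&0\\-2&-1&0&0&1\end{pmatrix}.
\end{gather*}
\end{example}

The lemma from which the theorem is derived in \cite{GT} now follows from it.

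\begin{corollary}
The row spaces of $W_1$ and $W_2$ are the same point of $Gr(n-1,2n)$.
\end{corollary}

\begin{proof}
The last rows may be dropped, and in \eqref{eq:main} both $C$ and the block
$M_0$ of $W_2'$ are invertible.
\end{proof}

We close the section with two remarks.

\begin{remark}\label{rem:misprint}
Formula (1) is exactly the one in \cite{GT}. Formula (2) is printed there with
$T_{2n}\tilde S_{2n}$, less its last column, in place of $Q$. In that form it
cannot hold. The first column of $W_1T_{2n}\tilde S_{2n}$ is the sum of all
columns of $W_1$, which is zero, while for a single edge ($n=2$) one has
$(M_B)_{11}=-1/\gamma$. To obtain $Q$ one inverts the shuffle and deletes the
last column before taking the sums instead of after.
\end{remark}

\begin{remark}
The formulas do not involve the word. So two networks with $n$ nodes, possibly
on different diagrams, have the same $M_B$ if and only if they have the same
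$M_R$. For example, the star with conductivities $\gamma_1,\gamma_2,\gamma_3$
of nonzero sum has the same response matrix as the triangle with
$\gamma_{ij}=\gamma_i\gamma_j/(\gamma_1+\gamma_2+\gamma_3)$. Applied to the
words $121$ and $212$ this yields the local Yang--Baxter equation
\[
\check\phi_1(-1/\gamma_3)\,\check\phi_2(\gamma_2)\,\check\phi_1(-1/\gamma_1)
=\check\phi_2(\gamma_{23})\,\check\phi_1(-1/\gamma_{13})\,
\check\phi_2(\gamma_{12}).
\]
\end{remark}

\section{Further developments}

The vertex model of \cite{GT} is also defined for medial graphs whose sources
and sinks are interleaved along the boundary. We have not treated these. The
relation \eqref{eq:ohm} is local, so the task there is to replace the
left-to-right order in which the chambers are filled. One may also ask what
$M_B$ describes when $D$ is singular, since the product \eqref{eq:product}
still makes sense although $M_R$ does not.

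\end{document}
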